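\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
{\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Card}{\operatorname{Card}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Maximality properties of real Zeuthen numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zeuthen's problem asks for the number of non-singular plane curves of degree $d$ that are tangent to $l$ lines and pass through $\frac{d(d+3)}2-l$ points. It is called maximal if real points and lines can be chosen so that all these curves are real. Maximality was known for conics, for one line by Ronga, and for two lines by Bertrand.

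We prove that the problem is maximal for any number $l$ of lines, in every degree $d\ge l$. The same holds when the lines are replaced by curves of arbitrary degrees. For $d<l\le\frac{d(d-1)}2$ we do not decide maximality, but we show that at least $(d/9)^l$ solutions can be real, out of at most $(2d-2)^l$. The proofs distribute the conditions over a single floor diagram of codegree $0$, in such a way that they act independently of each other.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Results}
The characteristic numbers of plane curves were studied by Chasles, Maillard and Zeuthen in the nineteenth century, see \cite{Alu92,Vak99} for modern accounts. This paper is about their real counterpart. It is an instance of Fulton's question \cite{Ful84}: how many solutions of an enumerative problem can be real? We state our results here, and compare them with earlier work in Section \ref{sec:context}.

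\medskip
Fix an integer $d\ge2$, and set $\nu=\frac{d(d+3)}2$. A \emph{configuration of $l$ lines} consists of $l$ lines and $\nu-l$ points in $\CP^2$. A \emph{solution} is a non-singular curve of degree $d$ that is tangent to the lines and contains the points. The number of solutions of a generic configuration is the \emph{Zeuthen number} $N_d(l)$.

A configuration is \emph{real} if each of its points and lines is real. The number of real solutions depends on the configuration. We denote by $R_d(l)$ its maximum over all generic real configurations, and we say that the problem is \emph{maximal} if $R_d(l)=N_d(l)$.

\begin{thm}\label{thm:lines}
For any $l\le d$, one has
\[
R_d(l)=N_d(l)=(2d-2)^l.
\]
\end{thm}

Thus for any given number of lines, Zeuthen's problem is maximal in all but possibly finitely many degrees.

One may replace the $l$ lines by curves of degrees $e_1,\dots,e_l\ge1$. We denote the corresponding numbers by $N_d(e_1,\dots,e_l)$ and $R_d(e_1,\dots,e_l)$. Theorem \ref{thm:lines} is a particular case of the next statement.

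\begin{thm}\label{thm:curves}
For any $l\le d$ and any $e_1,\dots,e_l\ge1$, one has
\[
R_d(e_1,\dots,e_l)=N_d(e_1,\dots,e_l)=\prod_{i=1}^l e_i(e_i+2d-3).
\]
\end{thm}

The construction depends on a choice of signs. Varying them produces other numbers of real solutions, including $0$.

\begin{thm}\label{thm:graphs}
Let $l\le d$, let $\Gamma$ be a simple graph with vertex set $\{1,\dots,d\}$, and let $\val(i)$ be the valency of the vertex $i$. Then there is a generic real configuration of $l$ lines with exactly
\[
\prod_{i=1}^l 2\val(i)
\]
real solutions.
\end{thm}

We do not know whether Zeuthen's problem is maximal when $d\ge3$ and $l>d$. Nevertheless, for all but the last $2d$ values of $l$, the real and complex numbers agree in the logarithmic scale. Denote by $E_n$ the number of permutations $\pi$ of $\{1,\dots,n\}$ such that $\pi(1)<\pi(2)>\pi(3)<\cdots$, with $E_0=1$.

\begin{thm}\label{thm:many}
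Let $n_1,\dots,n_d$ be integers with $0\le n_j\le j-1$, and let $l$ be their sum. Then
\[
R_d(l)\ge\prod_{j=1}^d 2^{n_j}E_{n_j}.
\]
Furthermore, for any $l\le\frac{d(d-1)}2$ one has
\[
\left(\frac d9\right)^l\le R_d(l)\le N_d(l)\le(2d-2)^l.
\]
\end{thm}

In particular, both $\log R_d(l)$ and $\log N_d(l)$ equal $l\log d+O(l)$ in this range, uniformly in $d$ and $l$.

\subsection{Earlier work in complex and real enumerative geometry}\label{sec:context}
The equality $N_d(l)=(2d-2)^l$ for $l\le 2d-2$ is classical. It fails for larger $l$, because non-reduced curves are tangent to every line. Aluffi computed the next two numbers in any degree in \cite{Alu92}, and Vakil verified Zeuthen's numbers for quartics in \cite{Vak99}.

On the real side, the case $d=2$ is settled by the work of Ronga, Tognoli and Vust \cite{RTV97}, who showed that the $3264$ conics tangent to five conics can all be real. See \cite{Sot97} for a general framework. In arbitrary degree, Ronga proved maximality for $l=1$ in \cite{Ron00}. Bertrand proved it for $l=2$ in \cite{Ber08}, using the lattice paths and the correspondence theorem of Mikhalkin \cite{Mik05}. We know of no earlier proof of maximality for a pair $(d,l)$ with $d\ge3$ and $l\ge3$.

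Two related questions have been studied by other means. Signed counts of real curves with a tangency condition are considered in \cite{LP}. Floor diagrams were adapted to characteristic numbers of rational curves by Bertrand, Brugall\'e and Mikhalkin in \cite{BBM14}. The model for Theorem \ref{thm:many} is the logarithmic equivalence of Welschinger and Gromov--Witten invariants, due to Itenberg, Kharlamov and Shustin \cite{IKS04}.

\subsection{A few examples}

\begin{exa}
By Theorem \ref{thm:lines}, the $64$ cubics tangent to $3$ lines and passing through $6$ points can all be real. So can the $1296$ quartics tangent to $4$ lines and passing through $10$ points. By Theorem \ref{thm:curves}, so can the $1000$ cubics tangent to $3$ conics and passing through $6$ points.
\end{exa}

\begin{exa}
For $l=d$, the configuration behind Theorem \ref{thm:lines} is a small perturbation of the following one. Take the lines $y=ix-i^2$ for $i=1,\dots,d$. They are tangent to the parabola $4y=x^2$. Put a point just below each of the $d$ points of contact. Put another point close to each of the $\binom d2$ crossings of the lines, in a prescribed quadrant. All $(2d-2)^d$ solutions are then close to the union of the $d$ lines.
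\end{exa}

\begin{exa}
For $d=l=3$, Theorem \ref{thm:graphs} applied to a triangle, a path and the empty graph gives configurations with $64$, $16$ and $0$ real solutions, respectively.
\end{exa}

\subsection{Strategy and plan of the paper}
Our method resembles an idea of Brugall\'e and Jaramillo Puentes \cite{BJP}. To study the top coefficients of tropical refined invariants, they leave aside almost all the floor diagrams of \cite{BM08}, and keep only those of small codegree. These diagrams are long chains of floors, made of local pieces that hardly interact, so that their contributions can be computed piece by piece.

Similarly, we keep a single diagram, of codegree $0$ in their sense, and attach one condition to each of its floors and elevators. In the limit the equations split into small independent systems, and the number of real solutions becomes a product. For Theorems \ref{thm:lines}, \ref{thm:curves} and \ref{thm:graphs} the tangency conditions are attached to floors, and this one diagram turns out to carry \emph{all} solutions. For Theorem \ref{thm:many} they are attached to elevators, and we count the admissible ways of doing so. Neither refined multiplicities nor a correspondence theorem are needed. The diagram indexes the coordinates we use, and the implicit function theorem does the rest.

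Three further ingredients are classical. Splitting a double solution into two real ones by a choice of sign is the mechanism of \cite{RTV97}. Smoothing the nodes of a curve independently goes back to Brusotti \cite{Bru21}. The polynomials of Section \ref{sec:many} are those of Viro's patchworking \cite{Vir84}. The main new point is that the signs required on different floors are compatible when the floors are tangent to a common conic.

\medskip
Section \ref{sec:floor} describes the diagram and reduces our problems to degenerate configurations. Section \ref{sec:one} solves the problem posed by a single floor. We assemble the floors in Section \ref{sec:few}, where Theorems \ref{thm:lines}, \ref{thm:curves} and \ref{thm:graphs} are proved. Section \ref{sec:many} contains the proof of Theorem \ref{thm:many}. Two elementary estimates are postponed to Appendix \ref{app}.

\section{Floor diagrams and configurations}\label{sec:floor}

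\subsection{The diagram of maximal genus}
A floor diagram of degree $d$ is a connected acyclic oriented graph with positive integer weights on its edges. It has $d$ vertices, called \emph{floors}, and its edges are called \emph{elevators}. Exactly $d$ elevators are unbounded. They are incoming, have weight $1$, and are called \emph{sources}. At each floor, the incoming weight exceeds the outgoing weight by $1$. Following \cite{BJP}, the codegree of a diagram with first Betti number $g$ and weights $\omega(e)$ is
\[
\frac{(d-1)(d-2)}2-g-\sum_e(\omega(e)-1).
\]

We only use the following diagram $\D_d$, which has genus $\frac{(d-1)(d-2)}2$ and codegree $0$. Its floors are $v_1,\dots,v_d$. Its elevators have weight $1$, and are labelled by the pairs
\[
(k,j),\qquad 0\le k<j\le d.
\]
The elevator $(0,j)$ is a source entering $v_1$. For $k\ge1$, the elevator $(k,j)$ is bounded and goes from $v_k$ to $v_{k+1}$. The elevators $(0,j),\dots,(j-1,j)$ form the \emph{$j$-th column}. The total number of floors, sources and bounded elevators is
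\[
d+d+\binom d2=\nu,
\]
which is the number of conditions in a configuration.

\subsection{An upper bound}

\begin{lemma}\label{lem:bezout}
One has $N_d(e_1,\dots,e_l)\le\prod_{i=1}^le_i(e_i+2d-3)$.
\end{lemma}
\begin{proof}
Let $Z$ be a non-singular curve of degree $e$. Curves of degree $d$ tangent to $Z$ lie in a hypersurface of $\CP^\nu$, namely the dual variety of $Z$ embedded by $\mathcal O(d)$. Its degree is the number of ramification points of a general pencil of degree $d$ curves restricted to $Z$. By the Riemann--Hurwitz formula, this number is
\[
2de+e(e-3)=e(e+2d-3).
\]

A given non-singular curve is not tangent to a general $Z$, and does not contain a general point. Hence in the open set of non-singular curves, each new generic condition lowers the dimension by one. The solutions of a generic configuration are therefore isolated points of the intersection of these $l$ hypersurfaces with $\nu-l$ hyperplanes. The lemma now follows from B\'ezout's theorem.
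\end{proof}

\subsection{Regular solutions}
Consider a configuration $\CC$, not necessarily generic, made of points $p_1,\dots,p_{\nu-l}\in\C^2$ and of curves $Z_i=\{h_i=0\}$ of degrees $e_i$. We denote by $\{f,g\}$ the Jacobian determinant of two functions on $\C^2$. Consider the system
\begin{equation}\label{eq:system}
\begin{cases}
F(p_j)=0, & j=1,\dots,\nu-l,\\
h_i(m_i)=F(m_i)=\{h_i,F\}(m_i)=0, & i=1,\dots,l.
\end{cases}
\end{equation}
The unknowns are a polynomial $F$ in an affine chart of $\CP^\nu$, and points $m_1,\dots,m_l\in\C^2$. There are $\nu+2l$ equations and as many unknowns.

\begin{defi}
A solution $(F,m_1,\dots,m_l)$ of \eqref{eq:system} is \emph{regular} if the Jacobian matrix of the system is invertible at this solution, and if $dF(m_i)\ne0$ and $dh_i(m_i)\ne0$ for all $i$.
\end{defi}

To check regularity, one may use different affine coordinates near each of the points $p_j$ and $m_i$. One may also multiply $F$, near each of these points, by a non-vanishing analytic function.

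\begin{lemma}\label{lem:regular}
Let $\CC$ be a real configuration, and let $\Sigma$ be a finite set of regular solutions of \eqref{eq:system}. Suppose that $\Sigma$ is invariant under complex conjugation, and that its members define pairwise distinct curves. Let $r$ be the number of real members of $\Sigma$. Then some generic real configuration with the same degrees $e_i$ admits $\Card(\Sigma)$ distinct non-singular solutions, exactly $r$ of which are real.
\end{lemma}
\begin{proof}
By the implicit function theorem, each $s\in\Sigma$ extends to a solution $s(\CC')$ that depends holomorphically on the configuration $\CC'$, in a connected neighbourhood $V$ of $\CC$. After shrinking $V$, the curves $F_s(\CC')$ remain pairwise distinct. If $\CC'$ is real, then complex conjugation maps $s(\CC')$ to $\bar s(\CC')$. Hence the curve $F_s(\CC')$ is real if and only if $s=\bar s$.

Let $F'$ be a non-singular curve close to the curve of $s$. Choose a point of $F'$ close to each $p_j$. Since $dF(m_i)\ne0$ and $dh_i(m_i)\neq0$, an affine transformation close to the identity makes $Z_i$ tangent to $F'$ at a point close to $m_i$. We obtain a configuration $\CC'\in V$, and $F'=F_s(\CC')$ by uniqueness in the implicit function theorem.

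So the discriminant of $F_s(\CC')$ is a non-zero holomorphic function on $V$. Its zero set is nowhere dense in the real part of $V$, and so is the set of non-generic configurations. Any real $\CC'\in V$ outside these finitely many closed sets has the required properties.
\end{proof}

\section{A single floor}\label{sec:one}

Let $z_1,\dots,z_{d-1}$ be distinct non-zero real numbers, let $\sigma_1,\dots,\sigma_{d-1}\in\{\pm1\}$, and let $\eta>0$. On the complement in $\C^2$ of the lines $z=0$ and $z=z_j$, consider the function
\begin{equation}\label{eq:U}
U(z,w)=-\frac{1+w}{z}+\eta\sum_{j=1}^{d-1}\frac{\sigma_j}{z-z_j}.
\end{equation}
Its level curves will be the possible shapes of one floor. Hence tangencies of this floor with a curve $Z$ will correspond to critical points of $U|_Z$. Note that $dU$ never vanishes, since $\partial_wU=-1/z$.

\subsection{Tangency to a line}

\begin{lemma}\label{lem:line}
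For $\eta$ small enough, the function $U(z,0)$ has $2d-2$ non-degenerate critical points with pairwise distinct critical values. They form a set invariant under complex conjugation, and exactly $2\Card\{j\ |\ \sigma_j=1\}$ of them are real.
\end{lemma}
\begin{proof}
Fix $j$, and put $\eta=\tau^2$ and $z=z_j+\tau\xi$. Then
\[
\partial_zU(z,0)=\frac1{z^2}-\eta\sum_k\frac{\sigma_k}{(z-z_k)^2}
=\frac1{z_j^2}-\frac{\sigma_j}{\xi^2}+O(\tau),
\]
and this expression is analytic in $(\xi,\tau)$ for $\xi\ne0$ and $\tau$ small. At $\tau=0$ it has two simple zeros, given by $\xi_0^2=\sigma_jz_j^2$. They extend to two simple zeros for small $\tau$. These are real if $\sigma_j=1$, and form a non-real conjugate pair if $\sigma_j=-1$. The corresponding critical values are
\[
-\frac1{z_j}+\tau\left(\frac{\xi_0}{z_j^2}+\frac{\sigma_j}{\xi_0}\right)+O(\tau^2)
=-\frac1{z_j}+\frac{2\xi_0}{z_j^2}\,\tau+O(\tau^2).
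\]
So the $2d-2$ critical values obtained in this way are pairwise distinct for small $\tau>0$.
\end{proof}

\subsection{Tangency to a curve}

\begin{lemma}\label{lem:curve}
Suppose that $\sigma_j=1$ for all $j$, and that $\eta$ is as in Lemma \ref{lem:line}. For any $e\ge1$, there is a real polynomial $h(z,w)$ of degree $e$ with the following property. The restriction of $U$ to the non-singular part of $\{h=0\}$ has $e(e+2d-3)$ real non-degenerate critical points, with pairwise distinct critical values.
\end{lemma}
\begin{proof}
\noindent{\bf Step 1.}
Consider $e$ real polynomials $\Lambda_k=w-\alpha_kz-\beta_k$, where the $\beta_k$ are small and pairwise distinct. On the line $\Lambda_k=0$ one has
\[
U=-\alpha_k-\frac{1+\beta_k}z+\eta\sum_j\frac1{z-z_j}.
\]
By Lemma \ref{lem:line}, this function has $2d-2$ real non-degenerate critical points, whose abscissae do not depend on $\alpha_k$. Choose the $\alpha_k$ generically. Then the lines have $\binom e2$ distinct crossings. All of them lie in the domain of $U$, and none is a critical point of $U$ on one of the lines.

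\medskip
\noindent{\bf Step 2.}
Near the crossing of the lines $\Lambda_k=0$ and $\Lambda_m=0$, with $k<m$, use $(\Lambda_k,\Lambda_m)$ as coordinates and write
\[
U=U_0+A_{km}\Lambda_k+B_{km}\Lambda_m+\text{higher order terms}.
\]
By Step 1, the real numbers $A_{km}$ and $B_{km}$ are non-zero. For a small real number $\tau\neq0$, define
\[
h=\left(\prod_k\Lambda_k\right)\left(1-\tau^2\sum_{k<m}\frac{A_{km}B_{km}}{\Lambda_k\Lambda_m}\right).
\]
This is a polynomial of degree $e$. The $e(2d-2)$ critical points from Step 1 persist on $\{h=0\}$.

At the above crossing, put $(\Lambda_k,\Lambda_m)=(\tau\xi,\tau\zeta)$. The curve $\{h=0\}$ and the function $U$ become
\[
\xi\zeta=A_{km}B_{km}+O(\tau),\qquad
\frac{U-U_0}\tau=A_{km}\xi+B_{km}\zeta+O(\tau).
\]
At $\tau=0$ there are two real non-degenerate critical points, namely $(\xi,\zeta)=\pm(B_{km},A_{km})$. They persist for small $\tau$. Altogether we obtain
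\[
e(2d-2)+2\binom e2=e(e+2d-3)
\]
distinct real non-degenerate critical points.

\medskip
\noindent{\bf Step 3.}
It remains to separate the critical values. At a critical point $p$, one has $dU=\kappa_p\,dh$ with $\kappa_p\ne0$. Replace $h$ by $h+sg$, where $g$ is a real polynomial of degree at most $e$. The derivative at $s=0$ of the critical value attached to $p$ is then $-\kappa_pg(p)$.

Given another critical point $p'$, one can choose $g$ of degree $1$ with $g(p)=0$ and $g(p')\ne0$. So the two critical values coincide only on a proper analytic subset of a neighbourhood of $h$. A generic small real perturbation of $h$ therefore has pairwise distinct critical values.
\end{proof}

\section{At most $d$ tangency conditions}\label{sec:few}

\subsection{Coordinates attached to $\D_d$}
For $i=1,\dots,d$, define
\[
L_i=y-ix+i^2,\qquad\text{and}\qquad F_0=L_1\cdots L_d.
\]
The lines $L_i=0$ and $L_j=0$ cross at the point $(i+j,ij)$, where $L_k$ takes the value $(k-i)(k-j)$. In particular no three of these lines are concurrent. We also have
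\begin{equation}\label{eq:Lj}
L_j=L_i+(j-i)\bigl(j-i-(x-2i)\bigr).
\end{equation}

We attach a coordinate $u_i$ to the floor $v_i$, a coordinate $a_i$ to the source $(0,i)$, and a coordinate $b_{ij}=b_{ji}$ to the bounded elevator $(i,j)$. Given a real number $t\ne0$, consider the polynomial
\begin{equation}\label{eq:F}
F=F_0\cdot\left(1+t^2\sum_{i=1}^d\frac{a_i+u_i(x-2i)}{L_i}
+t^2\sum_{i<j}b_{ij}\,\frac{(j-i)^2-L_i-L_j}{L_iL_j}\right).
\end{equation}

\begin{lemma}\label{lem:chart}
For $t\neq0$, formula \eqref{eq:F} makes $(a,b,u)$ a system of coordinates on an affine chart of $\CP^\nu$.
\end{lemma}
\begin{proof}
The polynomial $F_0$ and the coefficients of $a_i$, $u_i$ and $b_{ij}$ in \eqref{eq:F} are $\nu+1$ polynomials of degree at most $d$. We have to check that they are linearly independent, so consider a linear relation among them. The coefficient of $b_{ij}$ is the only one of these polynomials that does not vanish at $(i+j,ij)$, so it does not occur in the relation. Restricting to the line $L_i=0$ then shows that the coefficients of $a_i$ and $u_i$ do not occur. Hence $F_0$ does not occur either.
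\end{proof}

To look at the floor $v_i$, we use the affine coordinates
\[
z=x-2i,\qquad w=\frac{L_i}{t^2},
\]
which we call the \emph{$i$-th chart}. In this chart, define
\[
\Psi_i=\frac{F}{t^2\prod_{j\ne i}L_j}.
\]

\begin{lemma}\label{lem:Psi}
The function $\Psi_i$ of $(z,w,a,b,u,t)$ extends analytically to $t=0$, provided that $z\ne j-i$ for all $j\ne i$. At $t=0$ one has
\begin{equation}\label{eq:Psi}
\Psi_i=w+a_i+z\left(u_i-\sum_{j\ne i}\frac{b_{ij}}{z-(j-i)}\right).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:Lj}, one has $L_j=t^2w+(j-i)(j-i-z)$, which does not vanish at $t=0$. The function $\Psi_i$ is the product of $L_i/t^2=w$ with the second factor of \eqref{eq:F}. The term $1$ contributes $w$, and the terms that do not involve the index $i$ contribute $O(t^2)$. The remaining terms contribute
\[
a_i+u_iz+\sum_{j\ne i}b_{ij}\frac{(j-i)^2-t^2w-L_j}{L_j}.
\]
At $t=0$ the last fraction equals $\frac z{j-i-z}$, which gives \eqref{eq:Psi}.
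\end{proof}

\subsection{Assembling the floors}
Fix signs $\sigma_{ij}=\sigma_{ji}\in\{\pm1\}$ for $i\ne j$, and a number $\eta>0$. Define
\[
U_i(z,w)=-\frac{1+w}z+\eta\sum_{j\ne i}\frac{\sigma_{ij}}{z-(j-i)}.
\]
This is a function of the form \eqref{eq:U}.

\begin{prop}\label{prop:assemble}
Let $l\le d$. For each $i\le l$, let $h_i(z,w)$ be a real polynomial of degree $e_i$. Let $S_i$ be a finite set of non-degenerate critical points of $U_i$ on the non-singular part of $\{h_i=0\}$. Suppose that $S_i$ is invariant under complex conjugation, and that its points have pairwise distinct critical values.

Then some generic real configuration with curves of degrees $e_1,\dots,e_l$ admits $\prod_i\Card(S_i)$ distinct solutions, exactly $\prod_i\Card(S_i\cap\R^2)$ of which are real.
\end{prop}
\begin{proof}
For a small real number $t\ne0$, we attach one condition to each elevator and each floor of $\D_d$:
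\begin{itemize}
\item to the bounded elevator $(i,j)$, the point defined by
\[
L_i=t,\qquad L_j=-\sigma_{ij}\,\eta\,(j-i)^2\,t;
\]
\item to the source $(0,i)$, the point $(0,-1)$ of the $i$-th chart;
\item to the floor $v_i$ with $i>l$, the point $(\frac12,0)$ of the $i$-th chart;
\item to the floor $v_i$ with $i\le l$, the curve $\{h_i=0\}$ of the $i$-th chart.
\end{itemize}
This is a real configuration made of $\nu-l$ points and $l$ curves. We write the system \eqref{eq:system} in the coordinates of Lemma \ref{lem:chart}, and express $m_i$ in the $i$-th chart.

\medskip
\noindent{\bf Step 1.}
At the point attached to a bounded elevator $(i,j)$, we use the equation $F/F_0=0$. Both $L_i$ and $L_j$ have a simple zero in $t$ at this point, whereas the other $L_k$ do not vanish at $t=0$. Hence in the two sums of \eqref{eq:F}, only the term of $b_{ij}$ has a double pole in $t$, and the other terms have at most a simple pole. The equation reads
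\[
1-\frac{b_{ij}}{\sigma_{ij}\eta}+O(t)=0,
\]
and is analytic at $t=0$.

By Lemma \ref{lem:Psi}, the equation $\Psi_i(0,-1)=0$ attached to the source $(0,i)$ is also analytic, and becomes $a_i-1=0$ at $t=0$. So at $t=0$, the equations attached to elevators only involve $(a,b)$, and they have the unique non-degenerate solution
\[
a_i=1,\qquad b_{ij}=\sigma_{ij}\eta.
\]

\medskip
\noindent{\bf Step 2.}
In the equations attached to the floor $v_i$, we replace $F$ by $\Psi_i$. These equations are analytic at $t=0$ by Lemma \ref{lem:Psi}. For $t=0$ and the above values of $(a,b)$, formula \eqref{eq:Psi} becomes
\[
\Psi_i=z\,\bigl(u_i-U_i(z,w)\bigr).
\]
If $i>l$, the equation attached to $v_i$ is then equivalent to $u_i=U_i(\frac12,0)$. If $i\le l$, the three equations attached to $v_i$ are equivalent, where $z\ne0$, to
\[
h_i(m_i)=0,\qquad \{h_i,U_i\}(m_i)=0,\qquad u_i=U_i(m_i).
\]
They only involve the unknowns $m_i$ and $u_i$. Each point of $S_i$ gives a solution with invertible Jacobian matrix, since it is a non-degenerate critical point of $U_i$ on a non-singular curve.

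\medskip
\noindent{\bf Step 3.}
By Steps 1 and 2, each element of $S_1\times\cdots\times S_l$ gives a solution of the whole system at $t=0$. The Jacobian matrix at this solution is block triangular with invertible diagonal blocks. By the implicit function theorem, the solution extends to small real $t$. For $t\ne0$ it is a regular solution of \eqref{eq:system}, because $dh_i(m_i)\ne0$ and $\partial_w\Psi_i(m_i)$ is close to $1$.

Distinct elements of $S_1\times\cdots\times S_l$ give distinct values of $(u_1,\dots,u_l)$ at $t=0$, since the critical values are distinct. By Lemma \ref{lem:chart}, they give distinct curves for small $t\neq0$. Finally, the construction commutes with complex conjugation. We conclude with Lemma \ref{lem:regular}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:lines}, \ref{thm:curves} and \ref{thm:graphs}}

\begin{proof}[Proof of Theorems \ref{thm:lines} and \ref{thm:curves}]
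Take $\sigma_{ij}=1$ for all $i\ne j$, and choose $\eta$ so small that Lemma \ref{lem:line} applies to each of $U_1,\dots,U_l$. For each $i\le l$, Lemma \ref{lem:curve} provides a polynomial $h_i$ of degree $e_i$ and a set $S_i$ of $e_i(e_i+2d-3)$ real critical points. By Proposition \ref{prop:assemble} and Lemma \ref{lem:bezout}, we get
\[
\prod_{i=1}^le_i(e_i+2d-3)\le R_d(e_1,\dots,e_l)\le N_d(e_1,\dots,e_l)\le\prod_{i=1}^le_i(e_i+2d-3).
\]
This is Theorem \ref{thm:curves}, and Theorem \ref{thm:lines} is the case $e_1=\dots=e_l=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graphs}]
Take $\sigma_{ij}=1$ if $i$ and $j$ are adjacent in $\Gamma$, and $\sigma_{ij}=-1$ otherwise. Take $h_i=w$, and let $S_i$ be the set given by Lemma \ref{lem:line}. It has $2d-2$ elements, of which $2\val(i)$ are real. Proposition \ref{prop:assemble} gives a generic real configuration with $(2d-2)^l$ solutions, exactly $\prod_{i\le l}2\val(i)$ of which are real. By Lemma \ref{lem:bezout}, there are no other solutions.
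\end{proof}

\begin{rem}
The coordinate $b_{ij}$ is seen by the two floors $v_i$ and $v_j$, and each of them needs a definite sign for $b_{ij}$. The two requirements agree because $b_{ij}$ enters $\Psi_i$ and $\Psi_j$ in the same way in \eqref{eq:Psi}. This is where we use that the lines are tangent to a parabola, and that the points attached to sources are close to the points of contact. The bound $l\le d$ comes from the fact that each tangency condition occupies its own component of $F_0$.
\end{rem}

\section{More tangent lines}\label{sec:many}

We now attach vertical lines to bounded elevators of $\D_d$. The same line may then be carried by different elevators, and this is what produces many solutions.

\subsection{Markings}
A \emph{marking} is an injective map $\xi$ from the set of elevators of $\D_d$ to $\R_{>0}$. It defines polynomials
\[
f_k^\xi(x)=\prod_{j=k+1}^d\left(1-\frac x{\xi(k,j)}\right),\qquad k=0,\dots,d.
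\]
We say that a bounded elevator $(k,j)$ is \emph{positive} if $f_{k-1}^\xi f_{k+1}^\xi$ is positive at $\xi(k,j)$.

Let $T$ be a set of $l$ bounded elevators, and let $\epsilon>0$. The configuration $\CC(\xi,T,\epsilon)$ consists of
\begin{itemize}
\item the point $(0,-\epsilon^{1-2k})$ for each floor $v_k$;
\item the point $(\xi(k,j),\epsilon^{-2k})$ for each elevator $(k,j)\notin T$;
\item the line $x=\xi(k,j)$ for each elevator $(k,j)\in T$.
\end{itemize}
It only depends on $\xi$ through the set $\xi(T)$ and the restriction of $\xi$ to the complement of $T$. We look for solutions of the form
\[
F=\sum_{k=0}^d\epsilon^{k^2}f_k(x)\,y^k,\qquad \deg f_k\le d-k,\qquad f_d=1.
\]
The coefficients of $f_0,\dots,f_{d-1}$ are coordinates on an affine chart of $\CP^\nu$.

\begin{lemma}\label{lem:vertical}
Suppose that all elevators in $T$ are positive. Then for $\epsilon$ small enough, the configuration $\CC(\xi,T,\epsilon)$ has $2^l$ real regular solutions defining pairwise distinct curves. For each of them, the polynomial $f_k$ tends to $f_k^\xi$ as $\epsilon\to0$.
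\end{lemma}
\begin{proof}
Up to a non-zero factor, the equation attached to the floor $v_k$ is
\[
\sum_{n=0}^d(-1)^n\epsilon^{(n-k)(n-k+1)}f_n(0)=0.
\]
At $\epsilon=0$ it becomes $f_{k-1}(0)=f_k(0)$.

For an elevator $(k,j)$, put $y=\epsilon^{-2k}Y$ and replace $F$ by
\[
\Phi_k(x,Y)=\frac{\epsilon^{k^2}F}{Y^k}=\sum_{n=0}^d\epsilon^{(n-k)^2}f_n(x)Y^{n-k}.
\]
If $(k,j)\notin T$, the equation $\Phi_k(\xi(k,j),1)=0$ becomes $f_k(\xi(k,j))=0$ at $\epsilon=0$. If $(k,j)\in T$, then $1\le k\le d-1$ and
\[
\Phi_k=f_k+\epsilon\left(\frac{f_{k-1}}Y+f_{k+1}Y\right)+O(\epsilon^4).
\]
We write the tangency equations as $x=\xi(k,j)$, $\Phi_k=0$ and $\epsilon^{-1}\partial_Y\Phi_k=0$. They are analytic at $\epsilon=0$ for $Y\neq0$, and there they become
\[
x=\xi(k,j),\qquad f_k(x)=0,\qquad f_{k+1}(x)-\frac{f_{k-1}(x)}{Y^2}=0.
\]

So at $\epsilon=0$, each $f_k$ must take the value $1$ at $0$ and vanish at $d-k$ given points. This linear system is invertible, and its solution is $f_k=f_k^\xi$. Since the elevators of $T$ are positive, the remaining equation attached to each of them has two simple real roots $\pm Y_0$. We obtain $2^l$ real solutions with invertible Jacobian matrix, and they extend to small $\epsilon>0$. They are regular, because $\partial_x\Phi_k$ tends to the derivative of $f_k^\xi$ at a simple root.

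Finally, for the solution in which $Y$ tends to $Y_0$, the equation $\Phi_k=0$ gives
\[
f_k(\xi(k,j))=-2\epsilon\,Y_0\,f_{k+1}^\xi(\xi(k,j))+O(\epsilon^2).
\]
Hence different choices of signs give different curves.
\end{proof}

\subsection{Alternating markings}
We call the elevator $(k,j)$ a \emph{peak} if $j-k$ is odd, and a \emph{valley} otherwise. Peaks and valleys alternate along each column. We say that a marking $\xi$ is \emph{alternating} if
\begin{itemize}
\item it maps the $j$-th column to the interval $(j,j+1)$, for all $j$;
\item of any two consecutive elevators of a column, the peak has the larger image.
\end{itemize}

\begin{lemma}\label{lem:alternating}
If $\xi$ is alternating, then all bounded elevators are positive.
\end{lemma}
\begin{proof}
Let $(k,j)$ be a bounded elevator. All polynomials $f_n^\xi$ equal $1$ at $0$. So we have to show that $f_{k-1}^\xi f_{k+1}^\xi$ has an even number of roots in the interval $(0,\xi(k,j))$. The first $j-1$ columns provide $j-k$ roots of $f_{k-1}^\xi$, and $\max(j-k-2,0)$ roots of $f_{k+1}^\xi$. The columns after the $j$-th one provide none.

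If $k\le j-2$, the first $j-1$ columns thus provide an even number of roots. The two roots $\xi(k-1,j)$ and $\xi(k+1,j)$ from the $j$-th column lie on the same side of $\xi(k,j)$, so the total is even.

If $k=j-1$, the first $j-1$ columns provide one root. The $j$-th column contains the single root $\xi(j-2,j)$. It is smaller than $\xi(j-1,j)$, because $(j-1,j)$ is a peak. The total is again even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
Let $T$ consist of the elevators $(1,j),\dots,(n_j,j)$ for $j=1,\dots,d$. For each $j$, choose a set $X_j$ of $n_j$ numbers in $(j+\frac13,j+\frac23)$. Fix once and for all distinct images for the elevators of the $j$-th column that are not in $T$, placing valleys in $(j,j+\frac13)$ and peaks in $(j+\frac23,j+1)$.

We complete this to a marking by choosing, for each $j$, a bijection from $\{(1,j),\dots,(n_j,j)\}$ to $X_j$. The inequalities that involve an elevator outside $T$ hold automatically. The other ones say that each of these bijections is an alternating permutation of a prescribed type. Both types are counted by $E_{n_j}$, as one sees by reversing the order of $X_j$. Hence we obtain $\prod_jE_{n_j}$ alternating markings.

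All these markings define the same configuration $\CC(\xi,T,\epsilon)$. They define pairwise distinct tuples $(f_0^\xi,\dots,f_d^\xi)$, since $\xi(k,j)$ is the only root of $f_k^\xi$ in $(j,j+1)$. By Lemmas \ref{lem:vertical} and \ref{lem:alternating}, for small $\epsilon$ this configuration has $2^l\prod_jE_{n_j}$ real regular solutions defining distinct curves. Lemma \ref{lem:regular} now gives the first assertion. Together with Lemma \ref{lem:zigzag}, it implies
\begin{equation}\label{eq:factorials}
R_d(l)\ge\prod_{j=1}^d n_j!\,.
\end{equation}

We turn to the second assertion. The upper bound is Lemma \ref{lem:bezout}. If $l\le d$, the lower bound follows from Theorem \ref{thm:lines}. Suppose that $d<l\le\frac{d(d-1)}2$, and write
\[
l=(d-1)+(d-2)+\dots+(d-r)+n,\qquad 1\le r\le d-1,\qquad 0\le n\le d-r-1.
\]
Take $n_j=j-1$ for $j>d-r$, take $n_{d-r}=n$, and let the other $n_j$ be zero. Since $l\ge rd/2$ and $l>d$, we have $(r+1)d\le3l$. Apply Lemma \ref{lem:factorial} to the $r+1$ factors of \eqref{eq:factorials} with $j\ge d-r$. With $\mathrm e=\exp(1)$, this gives
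\[
R_d(l)\ge\left(\frac d{\mathrm e}\right)^l\mathrm e^{-(r+1)d/\mathrm e}
\ge\left(\frac d{\mathrm e^{1+3/\mathrm e}}\right)^l.
\]
The theorem follows, since $\mathrm e^{1+3/\mathrm e}<9$.
\end{proof}

\appendix
\section{Two elementary estimates}\label{app}

\begin{lemma}\label{lem:zigzag}
For any $n\ge0$, one has $2^nE_n\ge n!$.
\end{lemma}
\begin{proof}
A permutation is alternating as soon as it takes its $\lceil n/2\rceil$ smallest values at the odd integers. Hence
\[
E_n\ge\lceil n/2\rceil!\,\lfloor n/2\rfloor!=\frac{n!}{\binom n{\lfloor n/2\rfloor}}\ge\frac{n!}{2^n}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:factorial}
For any integers $n\ge0$ and $d\ge1$, one has $n!\ge(d/\mathrm e)^n\,\mathrm e^{-d/\mathrm e}$.
\end{lemma}
\begin{proof}
The quotient $(d/\mathrm e)^n/n!$ is one of the terms of the exponential series of $d/\mathrm e$, and all these terms are positive.
\end{proof}

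\begin{thebibliography}{BBM14}

\bibitem[Alu92]{Alu92}
P.~Aluffi.
Two characteristic numbers for smooth plane curves of any degree.
{\em Trans. Amer. Math. Soc.}, 329:73--96, 1992.

\bibitem[BBM14]{BBM14}
B.~Bertrand, E.~Brugall\'e, and G.~Mikhalkin.
Genus 0 characteristic numbers of the tropical projective plane.
{\em Compos. Math.}, 150:46--104, 2014.

\bibitem[Ber08]{Ber08}
B.~Bertrand.
Real Zeuthen numbers for two lines.
{\em Int. Math. Res. Not. IMRN}, 2008. arXiv:0710.1095.

\bibitem[BJP20]{BJP}
E.~Brugall\'e and A.~Jaramillo Puentes.
Polynomiality properties of tropical refined invariants.
arXiv:2011.12668, 2020.

\bibitem[BM08]{BM08}
E.~Brugall\'e and G.~Mikhalkin.
Floor decompositions of tropical curves: the planar case.
{\em Proceedings of 15th G\"okova Geometry-Topology Conference}, pages 64--90, 2008.

\bibitem[Bru21]{Bru21}
L.~Brusotti.
Sulla ``piccola variazione'' di una curva piana algebrica reale.
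{\em Rend. Accad. Naz. Lincei (5)}, 30:375--379, 1921.

\bibitem[Ful84]{Ful84}
W.~Fulton.
{\em Introduction to intersection theory in algebraic geometry}.
CBMS Regional Conference Series in Mathematics 54, Amer. Math. Soc., 1984.

\bibitem[IKS04]{IKS04}
I.~Itenberg, V.~Kharlamov, and E.~Shustin.
Logarithmic equivalence of Welschinger and Gromov--Witten invariants.
{\em Russian Math. Surveys}, 59(6):1093--1116, 2004.

\bibitem[LP10]{LP}
S.~Lanzat and M.~Polyak.
Counting real curves with passage/tangency conditions.
arXiv:1011.1686, 2010.

\bibitem[Mik05]{Mik05}
G.~Mikhalkin.
Enumerative tropical algebraic geometry in $\mathbb R^2$.
{\em J. Amer. Math. Soc.}, 18(2):313--377, 2005.

\bibitem[Ron00]{Ron00}
F.~Ronga.
A real Riemann--Hurwitz theorem.
{\em Bol. Soc. Brasil. Mat.}, 31:175--187, 2000.

\bibitem[RTV97]{RTV97}
F.~Ronga, A.~Tognoli, and T.~Vust.
The number of conics tangent to five given conics: the real case.
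{\em Rev. Mat. Univ. Complut. Madrid}, 10:391--421, 1997.

\bibitem[Sot97]{Sot97}
F.~Sottile.
Real enumerative geometry and effective algebraic equivalence.
{\em J. Pure Appl. Algebra}, 117/118:601--615, 1997.

\bibitem[Vak99]{Vak99}
R.~Vakil.
The characteristic numbers of quartic plane curves.
{\em Canad. J. Math.}, 51:1089--1120, 1999.

\bibitem[Vir84]{Vir84}
O.~Viro.
Gluing of plane real algebraic curves and constructions of curves of degrees 6 and 7.
In {\em Topology (Leningrad, 1982)}, Lecture Notes in Math. 1060, pages 187--200. Springer, 1984.

\end{thebibliography}

\end{document}
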